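# A short proof of the classification of global solutions to the obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle, Figalli and Weiss proved that the coincidence set of a global solution to the obstacle problem, if it has interior points, is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid. We give a short proof in all dimensions. Instead of matching the solution with a paraboloid solution at infinity, we match their values and gradients at one point. Seen from that point, both coincidence sets lie in a thin cone, and an elementary Liouville lemma forces the two solutions to agree. From the theory of the obstacle problem we use only that global solutions are convex and $C^{1,1}$.

## 1. Introduction

A *global solution* is a continuous function $u:\mathbb R^N\to[0,\infty)$ satisfying
$$\Delta u=\chi_{\{u>0\}}$$
in the sense of distributions. Its *coincidence set* is $K=\{u=0\}$. *Ellipsoids* and *paraboloids* are the images under rigid motions of
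$$E_a=\Big\{\sum_{i=1}^{N}\frac{x_i^2}{a_i}\le 1\Big\},\qquad P_a=\Big\{\sum_{i=1}^{N-1}\frac{x_i^2}{a_i}\le 2x_N\Big\},\qquad a_i>0 .$$
A slab counts as a cylinder over a one-dimensional ellipsoid.

**Theorem** (Eberle–Figalli–Weiss [EFW]). *Let $N\ge2$, and let $u\not\equiv0$ be a global solution whose coincidence set $K$ has non-empty interior. Then $K$ is a half-space, an ellipsoid, a paraboloid, or a cylinder with an ellipsoid or a paraboloid as base.*

### Previous results

For bounded $K$ the theorem is due to Dive [D] and Lewy [L] when $N=3$, and to DiBenedetto–Friedman [DF] and Friedman–Sakai [FS] in general. Eberle and Weiss [EW] gave a short proof of this case. Sakai [S] settled $N=2$ by conformal mapping, and Salib and Weiss [SW] later treated the unbounded planar case by real methods. Eberle, Shahgholian and Weiss [ESW] treated unbounded, non-cylindrical $K$ for $N\ge6$.

To my knowledge, the only proof of the full theorem is that of [EFW]. It expands $u$ by a generalized Newtonian potential, shows that $K$ lies in a paraboloid, and identifies the term of $u$ that follows the quadratic one at infinity. It then matches this term with that of a paraboloid solution, and concludes by the Alt–Caffarelli–Friedman formula and a sliding argument. For $N=3$ the term has size $|x|\log|x|$. That case requires a delicate integral inequality for the sections of $K$, scale-dependent matching, and a second adjustment of the comparison solution.

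### What is new

Our contribution is a proof that needs none of those steps. It rests on three observations.

1. Convexity and Harnack's inequality give the rough estimate $u=p+O(|x|^\beta)$, where $p$ is quadratic and $\beta<2$ (Lemma 4).
2. By the intermediate value theorem, some paraboloid solution with the same $p$ has the same value and gradient as $u$ at a suitable distant point $z$. Both coincidence sets lie in a thin cone with vertex $z$ (Section 6).
3. The difference of the two solutions is then bounded by $C|x-z|^\beta$ at *all* scales, and a Liouville lemma shows that it vanishes (Lemma 2).

All dimensions $N\ge3$ are treated identically. The plane differs only inside the proof of Lemma 2. The bounded case is proved as well, so no earlier classification result is used. Nor do we use the classification of blow-downs or the regularity of the free boundary.

Several ingredients are borrowed. Comparison with a paraboloid solution having the same quadratic part comes from [ESW, EFW]. The subharmonicity of $|u-v|$ is used throughout [EFW]. The argument that the kernel of $p$ is a line follows [EFW, Section 9], and our treatment of bounded $K$ is a variant of a remark in [EFW, Section 7]. Lemmas 1 and 3 are known in substance, and we prove them for completeness.

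## 2. Preliminaries

We write $x=(x',x_N)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The letters $c,C$ denote positive constants that may change from line to line. Rigid motions and the dilations $u\mapsto\mu^2u(\cdot/\mu)$ preserve global solutions.

Besides standard facts about harmonic and subharmonic functions, we use one textbook result; see [C] or [PSU, Theorems 2.1, 2.3 and 5.1].

**Theorem A.** *A global solution with $K\neq\emptyset$ is convex, and its gradient is Lipschitz on $\mathbb R^N$.*

In particular $K$ is closed and convex, and $\nabla u=0$ on $K$. All derivatives of $u$ are harmonic outside $K$.

**Recession directions.** Let $S$ be the set of unit vectors $e$ such that $K$ contains a ray with direction $e$. Then
$$e\in S\iff \partial_eu\le0\ \text{ in }\mathbb R^N. \tag{1}$$
Indeed, if $x+te\in K$ for all $t\ge0$, convexity gives $u((1-\theta)y+\theta x+te)\le(1-\theta)u(y)$ for all $y$, $t\ge 0$ and $\theta\in(0,1)$. Letting $\theta\to0$ gives $u(y+te)\le u(y)$. The converse is clear.

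By (1), $S$ is closed. Since $K$ is closed and convex, $S$ contains every limit point of $x/|x|$ as $x\to\infty$ in $K$.

**Differences of solutions.** Let $w=u-v$, where $u,v$ are global solutions. Where $w>0$ we have $u>0$, so $\Delta w\ge0$. Likewise $\Delta w\le0$ where $w<0$. Hence
$$w\,\Delta w\ge0\ \text{ a.e.},\qquad |w|\ \text{ is subharmonic in }\mathbb R^N. \tag{2}$$
Here we used that a continuous non-negative function is subharmonic if it is subharmonic where it is positive.

## 3. Two Liouville lemmas

The first lemma is a classical consequence of [FH] or [ACF]. We prove it directly by doubling the variables, in the manner of Ishii and Lions [IL].

**Lemma 1.** *Let $g$ be Lipschitz on $\mathbb R^N$ and harmonic in $\{g\ne0\}$. If $|g|\le C\langle x\rangle^\alpha$ for some $\alpha\in(0,1)$, then $g$ does not change sign.*

*Proof.* Suppose it does. Fix $\gamma\in(\alpha,1)$. For $\delta\in(0,1)$ put $\phi(x)=\langle\delta x\rangle$, so that $|\nabla\phi|\le\delta$ and $\Delta\phi\le N\delta^2$. Consider
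$$\Psi(x,y)=\frac{g_+(x)\,g_-(y)}{|x-y|^{2\gamma}}\;e^{-\phi(x)-\phi(y)} .$$
Since $g_+(x)g_-(y)\le C|x-y|^2$, the function $\Psi$ extends continuously by zero to the diagonal and tends to zero at infinity. Let $(x,y)$ be a maximum point and $d=|x-y|$. The maximum is bounded below by a positive constant independent of $\delta$, while $|g|e^{-\phi}\le C\delta^{-\alpha}$. Thus $d^{\gamma}\le C\delta^{-\alpha}$, and so $\delta d\to0$ as $\delta\to0$.

Since $g$ is harmonic near $x$ and $y$, and $\nabla\log\Psi(x,y)=0$, we have at both points
$$\Delta\log|g|=-\big|\nabla\log|g|\big|^2\ge-(2\gamma/d+\delta)^2 .$$
Let $\sigma$ be the reflection that exchanges $x$ and $y$. The function $z\mapsto\log\Psi(z,\sigma z)$ has a local maximum at $x$. As $|z-\sigma z|$ is twice the distance from $z$ to the mirror, the Laplacian of $-2\gamma\log|z-\sigma z|$ at $x$ is $8\gamma/d^2$. Therefore
$$0\ge 8\gamma/d^2-2(2\gamma/d+\delta)^2-2N\delta^2 .$$
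Multiplying by $d^2$ and letting $\delta\to0$ gives $\gamma\le\gamma^2$, a contradiction. ∎

The second lemma provides the rigidity. It concerns the convex cones
$$\Sigma_\varepsilon=\{x:\ |x'|\le\varepsilon x_N\}.$$

**Lemma 2.** *Let $N\ge2$ and $1<\beta<2$. There is $\varepsilon=\varepsilon(N,\beta)>0$ with the following property. Suppose that $w\in C^1(\mathbb R^N)$ is harmonic outside $\Sigma_\varepsilon$ and near $0$, that $|w|$ is subharmonic in $\mathbb R^N$, and that*
$$\sup_{x\neq0}\,|x|^{-\beta}|w(x)|<\infty .$$
*Then $w\equiv0$.*

*Proof for $N\ge3$.* Otherwise there are $\varepsilon_k\to0$ and corresponding functions $w_k\not\equiv0$. The hypotheses are invariant under dilations and multiplication by constants. We may therefore assume that
$$|w_k(x)|\le|x|^\beta\ \text{ for all }x,\qquad |w_k(x_k)|\ge\tfrac12\ \text{ for some }x_k\in\partial B_1 .$$
A subsequence converges, locally uniformly off the ray $\{x'=0,\ x_N\ge0\}$, to a harmonic function $w_\infty$ with $|w_\infty|\le|x|^\beta$. Since $N\ge3$, the ray is polar, hence removable for locally bounded harmonic functions. So $w_\infty$ extends harmonically to $\mathbb R^N$. It is affine because $\beta<2$, and then zero because $\beta>1$. By subharmonicity and dominated convergence,
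$$\frac12\le\frac1{|B_1|}\int_{B_1(x_k)}|w_k|\le\frac1{|B_1|}\int_{B_2}|w_k|\longrightarrow0,$$
a contradiction.

*Proof for $N=2$.* Take $\varepsilon=\frac12$. Suppose first that $w$ vanishes near $0$. By analyticity it vanishes outside $\Sigma_{1/2}$. As $\beta<2$, the maximum principle gives $|w|\le\delta(x_2^2-x_1^2)$ in $\Sigma_{1/2}$ for every $\delta>0$. Hence $w\equiv0$.

Otherwise, the Taylor series of $w$ at $0$ begins with a harmonic polynomial of degree at least $2$. So there are four short open segments issuing from $0$ on which $w$ has the signs $+,-,+,-$, in cyclic order. Let $U_1,\dots,U_4$ be the components of $\{w\ne0\}$ containing them. They are unbounded by the maximum principle. They are also distinct: if, say, $U_1=U_3$, then a Jordan curve in $U_1\cup\{0\}$ would enclose $U_2$ or $U_4$.

Four such components force quadratic growth, by the Denjoy–Carleman–Ahlfors argument, which we recall. (A version with three components is used in [SW].) The functions $g_j=|w|\chi_{U_j}$ are locally Lipschitz and subharmonic. Each $U_j$ meets every circle $\partial B_r$, in a set of angular measure $\theta_j(r)>0$, and $\sum_j\theta_j\le2\pi$. Put $D_j(r)=\int_{B_r}|\nabla g_j|^2>0$. Subharmonicity and Wirtinger's inequality give, for a.e. $r$,
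$$D_j(r)\le\int_{\partial B_r}g_j\,\partial_rg_j\le\frac{r\theta_j}{\pi}\,\|\partial_{\rm tan}g_j\|_{L^2(\partial B_r)}\|\partial_rg_j\|_{L^2(\partial B_r)}\le\frac{r\theta_j}{2\pi}D_j'(r).$$
Hence $\sum_j rD_j'/D_j\ge\sum_j2\pi/\theta_j\ge16$, and $\prod_jD_j(r)\ge cr^{16}$ for $r\ge1$. But Caccioppoli's inequality gives $D_j(r)\le Cr^{2\beta}$, and $8\beta<16$. This is a contradiction. ∎

## 4. The model solutions

The models are given by integrals over confocal quadrics, as in the classical formula for the potential of an ellipsoid. Let $N\ge2$, $n\in\{N,N-1\}$ and $a\in(0,\infty)^n$. For $s\ge0$ set
$$m(s)=\prod_{i=1}^n\Big(1+\frac s{a_i}\Big)^{-1/2},\qquad
F(x,s)=\sum_{i=1}^n\frac{x_i^2}{a_i+s}-\begin{cases}1&\text{if }n=N,\\ 2x_N+s&\text{if }n=N-1.\end{cases}$$
Define
$$v(x)=\frac14\int_0^\infty F(x,s)_+\,m(s)\,ds. \tag{3}$$
This function is even in each of $x_1,\dots,x_n$.

**Lemma 3.** *The function $v$ is a global solution. Its coincidence set is $E_a$ if $n=N$, and $P_a$ if $n=N-1$. Given $q_1,\dots,q_n>0$ with sum $1$, one can choose $a$ so that*
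$$\lim_{r\to\infty}\frac{v(rx)}{r^2}=\frac12\sum_{i=1}^nq_ix_i^2\qquad\text{for }x\in\operatorname{span}(e_1,\dots,e_n). \tag{4}$$

*Proof.* The function $F$ is non-increasing in $s$ and negative for large $s$. So $\{v=0\}$ is the set $M=\{F(\cdot,0)\le0\}$, which is $E_a$ or $P_a$. For $x\notin M$, the function $F(x,\cdot)$ has a unique zero $\lambda(x)>0$. By the implicit function theorem, $\lambda$ is smooth and tends to $0$ at $\partial M$.

In both cases
$$|\nabla_xF|^2=-4\,\partial_sF,\qquad m\,\Delta_xF=-4m' .$$
The first identity gives $\nabla_xF(x,\lambda)\cdot\nabla\lambda=4$. Outside $M$ we therefore have
$$\nabla v=\frac14\int_0^{\lambda}m\,\nabla_xF\,ds,\qquad \Delta v=-\int_0^\lambda m'\,ds+m(\lambda)=1 .$$
Since $v$ and $\nabla v$ tend to zero at the smooth hypersurface $\partial M$, the function $v$ is a global solution.

By monotone convergence, the limit in (4) equals $\frac12\sum_i I_i(a)x_i^2$, where
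$$I_i(a)=\frac12\int_0^\infty\frac{m(s)}{a_i+s}\,ds,\qquad \sum_iI_i(a)=-\int_0^\infty m'\,ds=1 .$$
To solve $I(a)=q$, write $a_i=e^{-\tau_i}$ and consider
$$\Phi(\tau)=\int_0^\infty\big[(1+s)^{-1/2}-m(s)\big]\frac{ds}s .$$
Differentiation under the integral gives $\nabla\Phi=I$. For each $i$, Frullani's integral gives
$$\Phi(\tau)\ge\int_0^\infty\big[(1+s)^{-1/2}-(1+e^{\tau_i}s)^{-1/2}\big]\frac{ds}s=\tau_i .$$
Since all $q_i$ are positive, $\max_i\tau_i\to\infty$ as $\tau\to\infty$ in the hyperplane $\{q\cdot\tau=0\}$. So $\Phi$ attains a minimum on this hyperplane, and there $I$ is a multiple of $q$. The entries of both vectors sum to $1$, so $I=q$. ∎

## 5. A rough estimate at infinity

**Lemma 4.** *Let $N\ge2$, and let $u$ be a global solution such that $K$ is unbounded and $S\cap(-S)=\emptyset$. Then $S$ consists of a single vector $e$. Moreover, there are $\alpha\in(0,1)$ and a symmetric matrix $Q\ge0$, with $\operatorname{tr}Q=1$ and $\ker Q=\mathbb Re$, such that $p(x)=\frac12x\cdot Qx$ satisfies*
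$$0\le-\partial_eu\le C\langle x\rangle^\alpha,\qquad |u-p|\le C\langle x\rangle^{1+\alpha}\qquad\text{in }\mathbb R^N. \tag{5}$$

*Proof.* The statement is invariant under rigid motions. The closed convex cone $\{\xi:\partial_\xi u\le0\}$ contains no line. So after a rotation there is $\kappa\in(0,1)$ with $\xi_N>\kappa$ for all $\xi\in S$. Then $x_N-\kappa|x|$ is bounded below on $K$, and after a translation in the direction $e_N$,
$$K\subset\{x_N\ge1+\kappa|x|\}. \tag{6}$$

Fix $e\in S$ and put $h=-\partial_eu\ge0$ and $H=\{x_N\le0\}$. For any $x$, the point
$$x^*=x-\kappa^{-1}|x|\,e$$
lies in $H$ and satisfies $|x^*|\le C|x|$.

*Step 1: the bound on $h$.* Use polar coordinates $x_1=\rho\sin\theta$, $x_N=-\rho\cos\theta$. Choose $\alpha\in(\frac12,1)$ with $|\cos\frac{\pi}{2\alpha}|<\kappa$, and let $W\subset\mathbb R^N$ be the closed wedge $\{|\theta|\le\frac\pi{2\alpha}\}$. It contains $H$.

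The compact set $W\cap\partial B_1$ lies in the connected open cone $\{x_N<\kappa|x|\}$, where $h$ is harmonic. By Harnack's inequality and scaling,
$$\max_{W\cap\partial B_R}h\le C\ell_R,\qquad\text{where }\ \ell_R=\min_{W\cap\partial B_R}h,$$
with $C$ independent of $R$.

The function $\psi=\rho^\alpha\cos\alpha\theta$ is harmonic inside $W$, vanishes on $\partial W$, and is at most $|x|^\alpha$. The maximum principle gives $h\ge\ell_RR^{-\alpha}\psi$ in $W\cap B_R$. Evaluating at $-e_N$, we find $\ell_R\le h(-e_N)R^\alpha$ for $R>1$. Thus $h\le C\langle x\rangle^\alpha$ in $W$. By convexity $h(x)\le h(x^*)$, so this bound holds in all of $\mathbb R^N$.

*Step 2: the quadratic part.* By (6), $\operatorname{dist}(x,K)\ge c\langle x\rangle$ for $x\in H$. Outside $K$, both $h$ and the bounded function $D^2u$ are harmonic. Interior estimates give
$$|\nabla h|\le C\langle x\rangle^{\alpha-1},\qquad|D^2h|\le C\langle x\rangle^{\alpha-2},\qquad|D^3u|\le C\langle x\rangle^{-1}\qquad\text{in }H. \tag{7}$$
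For $x\in H$ and $t\ge0$ we have $x-te\in H$ and
$$|x-te|\ge\max\{\kappa t,\ |x|-t\}\ge c(|x|+t).$$
Since $\frac d{dt}D^2u(x-te)=D^2h(x-te)$, the second bound in (7) shows that $Q=\lim_{t\to\infty}D^2u(x-te)$ exists, and that
$$|D^2u(x)-Q|\le C\int_0^\infty(1+|x|+t)^{\alpha-2}\,dt\le C\langle x\rangle^{\alpha-1}.$$
The third bound in (7) shows that $Q$ is independent of $x\in H$. The first shows that $Qe=-\lim_{t\to\infty}\nabla h(-te)=0$. Also $Q\ge0$ and $\operatorname{tr}Q=1$, because $D^2u$ has these properties in $H$.

Integrating twice along segments from $0$ gives $|u-p|\le C\langle x\rangle^{1+\alpha}$ in $H$. For arbitrary $x$ we have $p(x)=p(x^*)$, and Step 1 gives $|u(x)-u(x^*)|\le C\langle x\rangle^{1+\alpha}$. This proves (5).

*Step 3: the kernel.* Let $\xi\in\ker Q$ be a unit vector. Convexity and (5), with $r=\langle x\rangle$, give
$$\pm\partial_\xi u(x)\le\frac{u(x\pm r\xi)-u(x)}r\le C\langle x\rangle^\alpha .$$
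The function $\partial_\xi u$ is Lipschitz, vanishes on $K$, and is harmonic elsewhere. By Lemma 1 it does not change sign, so $\xi\in S\cup(-S)$ by (1).

The unit sphere of $\ker Q$ is thus covered by the disjoint closed sets $S\ni e$ and $-S\ni-e$. It is therefore disconnected, which means that $\ker Q=\mathbb Re$. Finally, (5) applied along rays in $K$ shows that $p=0$ on $S$. Hence $S\subset\ker Q$, and $S=\{e\}$. ∎

## 6. Proof of the Theorem

If $S\cap(-S)\ne\emptyset$, then by (1) the function $u$ is constant in some direction. In that case $K$ is a cylinder over the coincidence set of a global solution in one variable fewer. We repeat this reduction as long as possible. If we reach dimension one, the base is a half-line or a compact interval, so $K$ is a half-space or a slab.

It remains to show that if $N\ge2$ and $S\cap(-S)=\emptyset$, then $K$ is an ellipsoid or a paraboloid.

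### Case 1: $K$ is bounded

Let $\Gamma$ be the fundamental solution of $-\Delta$. The function $u-\Gamma*\chi_K$ has Laplacian $1$ and at most quadratic growth. By Liouville's theorem,
$$u=\tfrac12x\cdot Qx+b\cdot x+\text{const}+\Gamma*\chi_K,\qquad\operatorname{tr}Q=1. \tag{8}$$
For a unit vector $\xi$, this gives $u(t\xi)+u(-t\xi)=t^2\,\xi\cdot Q\xi+O(\log t)$ as $t\to\infty$. The left side grows at least linearly, since $u$ is convex and $K$ is bounded. Hence $Q>0$. After a rigid motion we may assume that $Q=\operatorname{diag}(q_1,\dots,q_N)$ and $b=0$.

Take the solution $v$ given by Lemma 3 for these $q_i$, and dilate it so that its coincidence ellipsoid $E$ has the same volume as $K$. It has an expansion of the form (8), with the same $Q$ by (4), and with $b=0$ by evenness. Thus
$$w:=u-v=\text{const}+\Gamma*(\chi_K-\chi_E).$$
Since $|K|=|E|$, we have $w=O(1)$ and $\nabla w=O(|x|^{-N})$ at infinity. By (2),
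$$\int_{B_R}|\nabla w|^2\le\int_{\partial B_R}w\,\partial_rw\longrightarrow0\qquad\text{as }R\to\infty .$$
So $w$ is constant. As $\min u=\min v=0$, we get $u=v$ and $K=E$.

### Case 2: $K$ is unbounded

By Lemma 4, after a rotation we have $S=\{e_N\}$ and $Q=\operatorname{diag}(q_1,\dots,q_{N-1},0)$ with all $q_i>0$. Let $v$ be the solution given by Lemma 3 for these $q_i$, and let $P$ be its coincidence paraboloid. Lemma 4 also applies to $v$, and by (4) it yields the same matrix $Q$. Hence, with $h=-\partial_Nu$, there is $\beta\in(1,2)$ such that
$$|u-p|+|v-p|\le C\langle x\rangle^\beta,\qquad 0\le h\le C\langle x\rangle^{\beta-1}. \tag{9}$$

Let $\Sigma=\Sigma_\varepsilon$, with $\varepsilon=\varepsilon(N,\beta)$ from Lemma 2. Since $x/|x|\to e_N$ as $x\to\infty$ in $K\cup P$, there is $T>0$ such that
$$(K\cup P)+te_N\subset\Sigma\qquad\text{for all }t\ge T. \tag{10}$$
In particular $K\subset\{x_N\ge-T\}$.

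*Step 1: choice of the point.* Let $R$ be large; the constants in this step do not depend on $R$. By (9), $u$ attains its minimum over the hyperplane $\{x_N=-R\}$ at some point $z=(z',-R)$. From $u(z)\le u(-Re_N)$ and (9),
$$c|z'|^2\le p(z)\le C\big(R^\beta+|z'|^\beta\big).$$
So $|z'|=o(R)$, and $(-z',R-T)\in\Sigma$ for large $R$. Since $\Sigma$ is a convex cone, (10) gives
$$K-z=(K+Te_N)+(-z',R-T)\subset\Sigma. \tag{11}$$

By the choice of $z$ we have $\nabla u(z)=-h(z)e_N$. Moreover $h(z)>0$, because $u$ is convex and $u(z)>0=\min u$. The ball $B_{3R/4}(z)$ does not meet $K$, so Harnack's inequality gives
$$u(z)\ge\int_0^{R/2}h(z+se_N)\,ds\ge cR\,h(z).$$
Consequently
$$0<\frac{h(z)^2}{u(z)}\le\frac{C\,h(z)}R\le CR^{\beta-2}\longrightarrow0\qquad\text{as }R\to\infty. \tag{12}$$

*Step 2: matching.* For $t>0$ let
$$f(t)=v(-te_N)=\frac14\int_0^{2t}(2t-s)\,m(s)\,ds .$$
By symmetry, $\nabla v(-te_N)=-f'(t)e_N$. We have $f>0$ and $f'>0$, and as $t\to\infty$ we have $f(t)\to\infty$ and $f''(t)=m(2t)\to0$. By l'Hôpital's rule, $f'(t)^2/f(t)\to0$.

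Using (12), fix $R$ so large that (11) holds and $h(z)^2/u(z)<f'(T)^2/f(T)$. The intermediate value theorem gives $t>T$ with
$$\frac{f'(t)^2}{f(t)}=\frac{h(z)^2}{u(z)} .$$
Put $\mu=h(z)/f'(t)>0$. Then
$$\mu f'(t)=h(z),\qquad\mu^2f(t)=u(z). \tag{13}$$

*Step 3: conclusion.* Consider
$$w(x)=u(z+x)-\mu^2\,v\Big(\frac x\mu-te_N\Big).$$
This is a difference of two global solutions, so $|w|$ is subharmonic by (2). The two coincidence sets are $K-z$ and $\mu(P+te_N)$. They are closed, do not contain $0$, and lie in $\Sigma$ by (10) and (11). Thus $w$ is harmonic outside $\Sigma$ and near $0$.

By (13), $w(0)=0$ and $\nabla w(0)=0$, so $|w(x)|\le C|x|^2$ for $|x|\le1$. By (9), $|w(x)|\le C|x|^\beta$ for $|x|\ge1$, since the quadratic terms cancel. These constants may depend on $z$, $t$ and $\mu$, which is harmless: Lemma 2 requires only that $|x|^{-\beta}|w(x)|$ be bounded.

Lemma 2 now gives $w\equiv0$. Therefore $K=z+\mu(P+te_N)$ is a paraboloid. ∎
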